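\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cK}{{\mathcal K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{Scattering resonances on every sheet as viscosity limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every sheet of the Riemann surface of the resolvent of $-\Delta+V$, $V\in L^\infty_{\rm comp}(\RR^n)$, we give explicit polynomials $W_\epsilon\to0$ such that the eigenvalues of $-\Delta+V+W_\epsilon$ converge to the resonances on that sheet. This removes the restriction on the argument in Zworski's theorem. We also find the density of the remaining eigenvalues, which fill the cut, and for real $V$ we recover the multiplicity of the resonance at zero.
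\end{abstract}

\maketitle

\section{Introduction and statement of results}

We prove that every scattering resonance of a compactly supported potential is a viscosity limit. By this we mean a limit of $L^2$ eigenvalues of operators obtained by adding a complex potential which grows at infinity and tends to zero on compact sets.

Let
\[ P:=-\Delta+V,\qquad V\in L^\infty_{\rm comp}(\RR^n;\CC),\quad n\ge1 .\]
The resolvent $R_V(z)=(P-z)^{-1}$, $0<\arg z<2\pi$, extends to a meromorphic family $L^2_{\rm comp}\to L^2_{\rm loc}$ on the logarithmic cover $\Lambda$ of $\CC\setminus\{0\}$. For odd $n$ it is $4\pi$-periodic in $\arg z$. The poles are the resonances, and their multiplicities are
\[ m(z):=\rank\oint_zR_V(\zeta)\,d\zeta \]
(see \cite{res,SZ}). For $\beta\in\RR$ we consider the sheet
\[ \Lambda_\beta:=\{z\in\Lambda:-\beta<\arg z<2\pi-\beta\},\]
which we identify with the complement in $\CC$ of the cut $\gamma_\beta:=e^{-i\beta}[0,\infty)$.

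Zworski \cite{Z} proved that the eigenvalues of $P-i\epsilon x^2$ converge to the resonances in $\Lambda_{\pi/4}$. He also observed that $\epsilon e^{-2i\beta}x^2$ gives $\Lambda_\beta$ for $0<\beta<\pi/2$. At $\beta=\pi/2$ that potential becomes $-\epsilon x^2$ and the spectrum is no longer discrete. We pass this barrier by adding higher powers of $x^2$.

Given $\beta\in\RR$, choose $N\ge1$ such that
\begin{equation}\label{eq:N}
|\beta|<\pi\Big(\frac12+\frac13+\dots+\frac1{N+1}\Big).
\end{equation}
Put $\sigma_j:=\sum_{k=j}^N(k+1)^{-1}$ and $\alpha:=\beta/\sigma_1\in(-\pi,\pi)$, and define
\begin{equation}\label{eq:W}
P_\epsilon:=P+W_\epsilon,\qquad W_\epsilon(x):=\sum_{j=1}^N\epsilon^{j^2}e^{-i(j+1)\alpha\sigma_j}|x|^{2j}.
\end{equation}
The first term is $\epsilon e^{-2i\beta}x^2$ and the last is $\epsilon^{N^2}e^{-i\alpha}|x|^{2N}$. The operator $P_\epsilon$ is defined on $L^2(\RR^n)$ by its quadratic form and has discrete spectrum. We list its eigenvalues $z_j(\epsilon)$ according to algebraic multiplicity.

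\begin{thm}\label{t:1}
Let $\beta\in\RR$ be arbitrary. As $\epsilon\to0+$, the eigenvalues of $P_\epsilon$ converge to the resonances of $P$ in $\Lambda_\beta$, with multiplicities and uniformly on compact subsets of $\Lambda_\beta$. A resonance of multiplicity $m$ is approached at the rate $\cO(\epsilon^{1/m})$.
\end{thm}

The next two results describe the part of the plane which Theorem \ref{t:1} leaves out. They apply in particular to $P-i\epsilon x^2$.

\begin{thm}\label{t:2}
For every continuous compactly supported function $\phi$ on $\CC$,
\[ \lim_{\epsilon\to0+}\epsilon^{n/2}\sum_j\phi(z_j(\epsilon))=\frac1{2^n(n-1)!}\int_0^\infty\phi(e^{-i\beta}t)\,t^{n-1}dt .\]
Hence the limit set of the spectrum of $P_\epsilon$ is exactly the union of $\gamma_\beta$ and the resonances in $\Lambda_\beta$.
\end{thm}

At the threshold we put
\[ m(0):=\dim\{u\in H^2_{\rm loc}:Pu=0,\ u=\cO(|x|^{(1-n)/2})\text{ as }|x|\to\infty\}.\]
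For odd $n$ this counts the zero eigenfunctions together with the resonant state which can occur for $n=1,3$ (compare \cite{JK} and \cite[\S3.3]{res}).

\begin{thm}\label{t:3}
If $V$ is real and $\epsilon$ is small, then $P_\epsilon$ has exactly $m(0)$ eigenvalues in the disc $|z|\le\frac32\sqrt\epsilon$. Of these, $\dim\{u:Pu=0,\ u=\cO(|x|^{-n/2})\}$ are $o(\sqrt\epsilon)$. There is at most one other, and it equals $e^{-i\beta}\sqrt\epsilon\,(1+o(1))$.
\end{thm}

For large $\beta$ the potential \eqref{eq:W} takes values of all arguments. If its values are confined to a sector, the best possible range is reached by a logarithm.

\begin{thm}\label{t:4}
Let $0<\alpha<\pi$ and $\mathcal C_\alpha:=\{te^{-is}:t\ge0,\ 0\le s\le\alpha\}$.
\begin{enumerate}
\item The conclusion of Theorem \ref{t:1} holds for $P+\epsilon e^{-i\alpha}\log\langle x\rangle$, with $\beta=\alpha$.
\item If $W_\epsilon$ are any potentials with values in $\mathcal C_\alpha$ and $W_\epsilon\to0$ in $L^\infty_{\rm loc}$, then every limit point of eigenvalues of $P+W_\epsilon$ outside $\mathcal C_\alpha$ is an $L^2$ eigenvalue of $P$.
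\end{enumerate}
\end{thm}

\noindent{\bf Remarks.} 1. The case $N=1$, $\beta=\pi/4$ of Theorem \ref{t:1} is \cite[Theorem 1]{Z}, and the other cases with $N=1$ correspond to \cite[Remark 4]{Z}. Since the harmonic series diverges, every point of $\Lambda$ is reached. A version with spectral projections is given in \S\ref{s:conv}.

\noindent 2. By Theorem \ref{t:4}, $P-i\epsilon\log\langle x\rangle$ yields all resonances with $-\pi/2<\arg z\le0$. This is twice the angle given by $-i\epsilon x^2$, and no potential $-i\epsilon W$ with $W\geq0$ gives a larger one.

\noindent 3. The operators are very far from normal. For $\pi<\beta<3\pi$, a bound state of $P$ with negative energy is an $\cO(\epsilon)$ quasimode of $P_\epsilon$. Its energy is nevertheless not a limit point, unless it happens to be a resonance in $\Lambda_\beta$. We make no claim about numerical stability, and we do not know whether \eqref{eq:N} is sharp.

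\medskip
The method of complex absorbing potentials comes from chemistry; see Seideman--Miller \cite{SM} and Riss--Meyer \cite{RM}. The term viscosity refers to the analogous description of Pollicott--Ruelle resonances by Dyatlov--Zworski \cite{dam}. The theorem of \cite{Z} was extended by Xiong to dilation analytic, exponentially decaying and black box perturbations \cite{X1,X2,X3}, by Kameoka--Nakamura \cite{KN} to Wigner--von Neumann potentials, and by Kameoka \cite{Ka} to Stark Hamiltonians. These works keep the quadratic absorber and enlarge the class of operators. For compactly supported potentials we know of no earlier result beyond $\arg z=-\pi/2$.

As in \cite{Z}, we compare cut-off resolvents after complex scaling \cite{AC,BC,SZ}. The new point is the contour. It leaves the support of $V$, turns through the angle $\beta/2$, which can be many full turns, and then winds back to the real axis. On the range of scales where the term $|x|^{2j}$ dominates, the contour can be turned back by almost $\pi/(2j+2)$ without loss of ellipticity. This is the origin of \eqref{eq:N}.

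\medskip
\noindent{\bf Example 1.} Let $n$ be odd and $z=\lambda^2$. For $N=10$ we have $\sigma_1>2$, so we can take $\beta=2\pi$. One family of polynomials of degree $20$ then gives all resonances with $\Im\lambda<0$ at once. If $V$ is real, the resonances are symmetric under $\lambda\mapsto-\bar\lambda$ and any $\beta\in(\pi,2\pi]$ suffices. So all of them, including the antibound states, are obtained up to this symmetry from
\[ W_\epsilon=\epsilon e^{-13i\alpha/6}|x|^2+\epsilon^4e^{-7i\alpha/4}|x|^4+\epsilon^9e^{-i\alpha}|x|^6,\qquad \tfrac{12}{13}\pi<\alpha<\pi .\]

\medskip
\noindent{\bf Example 2.} For $N=2$, $n=1$ and $V=0$, scaling reduces $P_\epsilon$ to $-\partial_x^2+x^2+\delta x^4$, continued analytically to $\arg\delta=3\alpha/2$. Condition \eqref{eq:N} becomes $|\arg\delta|<3\pi/2$. This is the sector in which the eigenvalues of the quartic oscillator are known to approach the harmonic ones; see Bender--Wu \cite{BW} and Simon \cite{Si}. Those works, and the discussion of rotating contours by Bender--Turbiner \cite{BT}, are the closest precedents we know for the mechanism used here.

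\medskip
\noindent{\bf Notation.} We write $r=|x|$ and $\langle x\rangle=(1+r^2)^{1/2}$. Unmarked norms and inner products are those of $L^2(\RR^n)$, and $\|\cdot\|_k$ is the Schatten norm. Constants do not depend on $\epsilon$ unless indicated, and $\epsilon>0$ is always small. We fix $\psi\in C_{\rm c}^\infty([0,2);[0,1])$ equal to $1$ on $[0,1]$.

\section{Complex scaling along spirals}

Fix $\beta\in\RR$ and $\alpha\in(-\pi,\pi)$, and put $c_0:=\frac12\cos(\alpha/2)$, $\kappa:=c_0/100$. Choose $r_0>1$ with $\supp V\subset B:=B(0,r_0)$, and let $\chi$ be the characteristic function of $B$.

An \emph{angle function} is a smooth real function $\theta$ on $[0,\infty)$ which vanishes on $[0,2r_0]$, is constant for large $r$, and satisfies $|r\theta'|\le\kappa$. There is no restriction on the size of $\theta$. Put
\[ g(r):=re^{i\theta(r)}\in\Lambda,\qquad b:=1+ir\theta',\qquad\Phi:=e^{in\theta}b .\]
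Replacing $r$ by $g(r)$ in the polar form of the Laplacian gives an operator on $\RR^n$,
\begin{equation}\label{eq:Delta}
\Delta_\theta:=\Big(\frac1{g'}\partial_r\Big)^2+\frac{n-1}{gg'}\partial_r+\frac1{g^2}\Delta_{\mathbb S^{n-1}}=\Phi^{-1}\operatorname{div}\big(e^{i(n-2)\theta}M\nabla\big).
\end{equation}
Here the matrix $M(x)$ acts as $b^{-1}$ on $x$ and as $b$ on $x^\perp$. Since $\|M-I\|\le\kappa$, the operator is elliptic. It is symmetric for the bilinear pairing
\[ (u,v)_\theta:=\int uv\,\Phi\,dx .\]
Below, $Y$ runs through a real orthonormal basis of spherical harmonics, and $\ell$ is the degree of $Y$. For $n=1$ there are two of them, with $\ell=0,1$.

Fix an angle function $\theta_0$ equal to $\beta/2$ for $r\ge r_1$, and let $\cQ_0:=-\Delta_{\theta_0}$, with domain $H^2$. The next lemma is a version, for arbitrary angles, of a basic fact from \cite{SZ}. In it $R_0$ denotes the continued free resolvent.

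\begin{lem}\label{l:free}
For $z\in\Lambda_\beta$ the operator $\cQ_0-z$ has an inverse $\cR_0(z)$, and
\[ \chi\cR_0(z)\chi=\chi R_0(z)\chi .\]
For each $K\Subset\Lambda_\beta$ there is $c>0$ such that $e^{c\langle x\rangle}\cR_0(z)\chi=\cO(1):L^2\to H^2$ for $z\in K$.
\end{lem}

\begin{proof}
Use \eqref{eq:Delta} with $\theta=(1-s)\beta/2+s\theta_0$, $0\le s\le1$. The operators $-\Delta_\theta-z$ are elliptic, and for $r\ge r_1$ they agree with the invertible operator $-e^{-i\beta}\Delta-z$. Thus
\[ \|u\|_{H^2}\le C\|(\Delta_\theta+z)u\|+C\|u\|_{L^2(r\le2r_1)},\]
and they form a continuous semi-Fredholm family. It is invertible at $s=0$, so $\cQ_0-z$ is Fredholm of index $0$.

Let $k=\ell+n/2-1$. On the $Y$ component, the equation $(\cQ_0-z)u=0$ has the solutions
\[ g^{1-n/2}J_k(\sqrt z\,g),\qquad g^{1-n/2}H^{(1)}_k(\sqrt z\,g),\]
where the Bessel and Hankel functions are taken on $\Lambda$. The regular solutions at $r=0$ are the multiples of the first. For $r\ge r_1$ we have $0<\arg(\sqrt z\,g)<\pi$, so the first grows and the second decays exponentially. Hence the kernel is trivial. The inverse acts on the $Y$ component with the integral kernel
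\[ \tfrac{i\pi}2\,\big(g(r)g(\tilde r)\big)^{1-n/2}J_k\big(\sqrt z\,g(\min(r,\tilde r))\big)H_k^{(1)}\big(\sqrt z\,g(\max(r,\tilde r))\big),\]
with respect to $g(\tilde r)^{n-1}dg(\tilde r)$. For $r,\tilde r<r_0$ this is the partial wave kernel of $R_0(z)$, first for $0<\arg z<2\pi$ and then on all of $\Lambda$ by analytic continuation.

Finally, $e^{c\langle x\rangle}\cQ_0e^{-c\langle x\rangle}-\cQ_0=\cO(c):H^2\to L^2$. For small $c$ the conjugated operator minus $z$ is therefore invertible, uniformly for $z\in K$. This gives the weighted bound.
\end{proof}

\section{The absorbing potentials}

We isolate the properties used in the proof. A family of continuous radial potentials $W_\epsilon(x)=w_\epsilon(|x|)$ is \emph{admissible} if the following holds. The function $w_\epsilon$ continues holomorphically from $(1,\infty)$ to $\{\zeta\in\Lambda:|\zeta|>1\}$. There are $\rho=\rho_\epsilon\ge\epsilon^{-3/4}$ and an angle function $\theta=\theta_\epsilon$, with
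\[ \theta_\epsilon=\theta_0\ \text{ for }r\le2\rho,\qquad\theta_\epsilon=0\ \text{ for large }r,\]
such that $U:=e^{2i\theta}w_\epsilon(g)$ satisfies $|U|\to\infty$ as $r\to\infty$, and
\begin{align}
&U=F+\cO(\epsilon),\quad 0\le F\le\epsilon r^2, &&r\le2\rho,\label{eq:a}\\
&\Re(e^{i\alpha/2}U)\ge c_0|U|,\quad|U|\ge c_0\epsilon^{-1/2}, &&r\ge\rho.\label{eq:b}
\end{align}

\begin{lem}\label{l:adm}
The family \eqref{eq:W} is admissible, with $\rho=\epsilon^{-3/4}$, $F=\epsilon r^2$ and $1+|U|\ge c\,\epsilon r^2$. The family $\epsilon e^{-i\alpha}\log\langle x\rangle$ is admissible with $\beta=\alpha$.
\end{lem}

\begin{proof}
Put $\sigma_{N+1}=0$. Choose a smooth nonincreasing function $\Theta$ such that
\[ \Theta=\sigma_1\text{ on }(-\infty,\tfrac78],\quad\Theta=\sigma_{j+1}\text{ on }[j+\tfrac18,j+\tfrac78],\quad\Theta=0\text{ on }[N+\tfrac18,\infty),\]
where $1\le j<N$. For $r\ge\rho$ write $r=\epsilon^{-s}$, $s\ge\frac34$, and set $\theta_\epsilon(r)=\frac12\alpha\Theta(s)$. This equals $\beta/2$ on $[\rho,2\rho]$, and $r\theta_\epsilon'=\cO(1/|\log\epsilon|)$. So, together with $\theta_0$ on $[0,\rho]$, it defines an angle function. We have
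\[ U=\sum_{j=1}^Nt_j\,e^{i(j+1)(2\theta-\alpha\sigma_j)},\qquad t_j:=\epsilon^{j^2}r^{2j}=\epsilon^{(j-s)^2-s^2}.\]

For $r\le r_1$ all terms are $\cO(\epsilon)$. For $r_1\le r\le2\rho$ the first term is $\epsilon r^2$ and the others are $\cO(\epsilon^4r^4)=\cO(\epsilon)$. This proves \eqref{eq:a}.

Now let $r\ge\rho$. Call $j$ active if $|s-j|\le\frac78$, or if $j=N$ and $s\ge N$. For active $j$ we have $\sigma_{j+1}\le\Theta(s)\le\sigma_j$. Since $(j+1)(\sigma_j-\sigma_{j+1})=1$, the argument of the $j$th term lies between $-\alpha$ and $0$. Let $j_*\in\{1,\dots,N\}$ be closest to $s$. If $j$ is not active, then $(j-s)^2-(j_*-s)^2\ge\frac12$, so $t_j\le\epsilon^{1/2}t_{j_*}$. Therefore
\[ \Re(e^{i\alpha/2}U)\ge(2c_0-2N\epsilon^{1/2})\sum_jt_j\ge c_0\sum_jt_j\ge c_0\max(|U|,\epsilon r^2).\]
This gives \eqref{eq:b} and the lower bound on $|U|$.

For the logarithm, $\log\zeta+\frac12\log(1+\zeta^{-2})$ provides the holomorphic continuation. Take $\rho=\exp(\epsilon^{-3/2})$, and let $\theta_\epsilon$ move monotonically from $\alpha/2$ to $0$ in $r\geq2\rho$, with $|r\theta_\epsilon'|\le\kappa$. Then $U=\epsilon e^{i(2\theta-\alpha)}(\log\langle x\rangle+\cO(1))$, and both conditions follow with $F=\epsilon\log\langle x\rangle$.
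\end{proof}

From now on $W_\epsilon$ is admissible. Let $\cV$ be the space with the norm
\[ \|u\|_\cV^2:=\|u\|_{H^1}^2+\||U|^{1/2}u\|^2 .\]
It embeds compactly in $L^2$. The operators
\[ Q_\epsilon:=-\Delta+W_\epsilon,\qquad\cQ_\epsilon:=-\Delta_{\theta_\epsilon}+w_\epsilon(g)\]
agree for large $r$, and we give both the domain $\{u\in\cV\cap H^2_{\rm loc}:Q_\epsilon u\in L^2\}$. We put $P_\epsilon:=Q_\epsilon+V$ and, for $\epsilon\ge0$, $\cP_\epsilon:=\cQ_\epsilon+V$.

Let $L:=e^{2i\theta}b\,(\cQ_\epsilon-z):\cV\to\cV^*$. By \eqref{eq:Delta},
\begin{equation}\label{eq:energy}
\langle Lu,u\rangle=\int\Big(M\nabla u\cdot\nabla\bar u-i(n-2)\frac{\theta'}{b}\,\partial_ru\,\bar u+b\,(U-e^{2i\theta}z)|u|^2\Big)dx .
\end{equation}
In $r\geq\rho$ we have $\Re(e^{i\alpha/2}bU)\ge(c_0-\kappa)|U|$, and everywhere $\Re(e^{i\alpha/2}M\xi\cdot\bar\xi)\ge(2c_0-\kappa)|\xi|^2$. Hence
\[ \Re\, e^{i\alpha/2}\langle Lu,u\rangle\ge c\|u\|_\cV^2-C_{\epsilon,z}\|u\|^2 .\]
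By the Lax--Milgram lemma and the Fredholm alternative, $\cQ_\epsilon-z$ is invertible whenever it is injective, and the inverse is then compact. The same estimate without deformation shows that $Q_\epsilon-z$ and $P_\epsilon-z$ are invertible for $z=-te^{-i\alpha/2}$, $t\gg1$. So $Q_\epsilon$ and $P_\epsilon$ have discrete spectra.

If $u$ is supported in $r\ge\rho$, the lower bound on $|U|$ in \eqref{eq:b} absorbs the lower order terms. Thus, for bounded $z$,
\begin{equation}\label{eq:outer}
\Re\, e^{i\alpha/2}\langle Lu,u\rangle\ge c\|u\|_\cV^2,\qquad\supp u\subset\{r\ge\rho\}.
\end{equation}

We will use the partition of unity
\[ \psi_1:=\psi(\epsilon^{1/4}r),\qquad\psi_3:=1-\psi(r/\rho),\qquad\psi_2:=1-\psi_1-\psi_3 .\]
Since $\theta=\beta/2$ on the supports of the $\nabla\psi_j$,
\begin{equation}\label{eq:comm}
[\cQ_\epsilon,\psi_j]=-e^{-i\beta}[\Delta,\psi_j]=\cO(\epsilon^{1/4}):H^1\to L^2 .
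\end{equation}

\begin{lem}\label{l:unif}
Let $K\Subset\Lambda_\beta$. For small $\epsilon$ and $z\in K$, the inverse $\cR_\epsilon(z):=(\cQ_\epsilon-z)^{-1}$ exists and is $\cO(1):L^2\to\cV$.
\end{lem}

\begin{proof}
It is enough to show that $\|u\|_\cV\le C\|(\cQ_\epsilon-z)u\|$ on the domain. By \eqref{eq:comm}, it suffices to prove this for each $v=\psi_ju$.

For $j=1$, \eqref{eq:a} gives $\cQ_\epsilon v=\cQ_0v+\cO(\epsilon^{1/2})v$, and Lemma \ref{l:free} applies.

For $j=2$, put $\zeta=e^{i\beta}z$, which lies in a compact subset of $\CC\setminus[0,\infty)$. Then
\[ e^{i\beta}\langle(\cQ_\epsilon-z)v,v\rangle=X-\zeta\|v\|^2+\cO(\epsilon)\|v\|^2,\qquad X:=\|\nabla v\|^2+\|F^{1/2}v\|^2\ge0 ,\]
and $|X-\zeta\|v\|^2|\ge c(X+\|v\|^2)$.

For $j=3$ we use \eqref{eq:outer}.
\end{proof}

In particular $\cQ_\epsilon$ has discrete spectrum.

\section{Eigenvalues and multiplicities}

Let $Q$ be any of $-\Delta$, $Q_\epsilon$, $\cQ_\epsilon$, $\cQ_0$. Suppose that $R=(Q-z)^{-1}$ exists, and put $G=\chi R\chi$. We have $Q+V-z=(I+VR)(Q-z)$ and $V=\chi V$. So $Q+V-z$ is invertible exactly when $I+VG$ is, and then
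\begin{equation}\label{eq:BS}
\begin{gathered}
(Q+V-z)^{-1}=R-R\chi(I+VG)^{-1}VR,\\
\chi(Q+V-z)^{-1}\chi=G(I+VG)^{-1}.
\end{gathered}
\end{equation}
For $Q=-\Delta$ the second identity continues to $\Lambda$, with $G=G_0:=\chi R_0\chi$, and
\begin{equation}\label{eq:inv}
(I+VG_0)^{-1}=I-V\chi R_V\chi .
\end{equation}

\begin{lem}\label{l:cut}
The following identities of meromorphic families hold:
\begin{align*}
\chi(\cP_0-z)^{-1}\chi&=\chi R_V(z)\chi, &&z\in\Lambda_\beta,\\
\chi(\cP_\epsilon-z)^{-1}\chi&=\chi(P_\epsilon-z)^{-1}\chi, &&z\in\CC .
\end{align*}
\end{lem}

\begin{proof}
The first follows from Lemma \ref{l:free} and \eqref{eq:BS}. For the second it suffices, by \eqref{eq:BS}, to show that $\chi(Q_\epsilon-z)^{-1}\chi=\chi(\cQ_\epsilon-z)^{-1}\chi$ when both inverses exist.

Let $f=f_0(r)Y$ vanish outside $B$. Then $(Q_\epsilon-z)^{-1}f=u_0(r)Y$. For $r>r_0$, the function $u_0$ solves a linear ordinary differential equation whose coefficients are holomorphic on the simply connected set $\{\zeta\in\Lambda:|\zeta|>r_0\}$. Hence $u_0$ continues to that set. The function $u_0(g(r))Y$ equals $u_0(r)Y$ for $r\le2r_0$ and for large $r$, so it lies in the domain. It solves $(\cQ_\epsilon-z)u=f$. Such $f$ span a dense subspace of $L^2(B)$, and the claim follows.
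\end{proof}

\begin{lem}\label{l:mult}
The eigenvalues of $\cP_0$ in $\Lambda_\beta$ are the resonances of $P$ in $\Lambda_\beta$, and their algebraic multiplicities are $m(z)$. The operators $P_\epsilon$ and $\cP_\epsilon$ have the same eigenvalues in $\CC$, with the same algebraic multiplicities.
\end{lem}

\begin{proof}
Let $\cP$ be one of the three operators and let $\Pi$ be the finite rank spectral projection of an isolated eigenvalue $z$. We claim that
\begin{equation}\label{eq:rank}
\rank\chi\Pi\chi=\rank\Pi .
\end{equation}
Suppose that $u\ne0$ is in the range of $\Pi$ and $\chi u=0$. The last nonzero function in the sequence $(\cP-z)^ku$ is an eigenfunction vanishing in $B$. Each of its $Y$ components solves a homogeneous ordinary differential equation outside $\supp V$, and so vanishes identically. This contradiction shows that $\chi$ is injective on the range of $\Pi$. Both $\Pi$ and $\chi$ are symmetric for $(\cdot,\cdot)_\theta$, so $\rank\Pi\chi=\rank\chi\Pi=\rank\Pi$. Thus $\Pi\chi$ and $\Pi$ have the same range, and \eqref{eq:rank} follows.

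The statement about $P_\epsilon$ now follows from Lemma \ref{l:cut}. For $\cP_0$ we obtain $\rank\Pi=\rank\oint_z\chi R_V\chi\,d\zeta$. An angle function for a larger ball is also one for $B$. Hence the last rank does not change when $B$ is enlarged, and so it equals $m(z)$.
\end{proof}

\section{Proof of convergence}\label{s:conv}

\begin{lem}\label{l:diff}
Uniformly for $z\in K\Subset\Lambda_\beta$,
\[ \|(\cR_\epsilon(z)-\cR_0(z))\chi\|+\|\chi(\cR_\epsilon(z)-\cR_0(z))\|\le C\epsilon .\]
\end{lem}

\begin{proof}
Let $u=\cR_0\chi f$, $\|f\|=1$. By the exponential decay in Lemma \ref{l:free} and by \eqref{eq:a},
\[ (\cQ_\epsilon-z)\psi_1u=\chi f+w_\epsilon(g)\psi_1u+[\cQ_0,\psi_1]u=\chi f+\cO(\epsilon)_{L^2},\]
and $(1-\psi_1)u=\cO(\epsilon)_{L^2}$. Lemma \ref{l:unif} gives $\cR_\epsilon\chi f=u+\cO(\epsilon)_{L^2}$, which is the first bound.

For $\epsilon\geq0$, let $\Phi_\epsilon$ be the function $\Phi$ associated with $\theta_\epsilon$. The transpose of $\chi\cR_\epsilon$ with respect to $\int uv\,dx$ is $\Phi_\epsilon\cR_\epsilon\chi$. The functions $\Phi_\epsilon$ are uniformly bounded, and $\Phi_\epsilon=\Phi_0$ for $r\le2\rho$. So the second bound follows from the first and from the decay of $\cR_0\chi$.
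\end{proof}

In view of Lemma \ref{l:adm}, the next result contains Theorem \ref{t:1} and the first part of Theorem \ref{t:4}.

\begin{thm}\label{t:5}
Let $W_\epsilon$ be admissible, and let $\Omega\Subset\Lambda_\beta$ be open, with no resonances on $\partial\Omega$. Let $z_j$ be the distinct resonances in $\Omega$ and $m_j=m(z_j)$. There is $C$ such that, for small $\epsilon$, $P_\epsilon$ has exactly $m_j$ eigenvalues in $|z-z_j|<C\epsilon^{1/m_j}$, and no other eigenvalues in $\Omega$. The spectral projection $\Pi_{j,\epsilon}$ of the $j$th group satisfies
\[ \chi\Pi_{j,\epsilon}\chi=-\frac1{2\pi i}\oint_{z_j}\chi R_V(\zeta)\chi\,d\zeta+\cO(\epsilon)_{L^2\to L^2}.\]
\end{thm}

\begin{proof}
By Lemmas \ref{l:cut} and \ref{l:mult}, the pole of $\chi R_V\chi$ at $z_j$ has order at most $m_j$. So \eqref{eq:inv} gives
\[ \|(I+VG_0(z))^{-1}\|\le C+C\sum_j|z-z_j|^{-m_j},\qquad z\in\overline\Omega .\]
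Lemma \ref{l:diff} shows that $G_\epsilon:=\chi\cR_\epsilon\chi=G_0+\cO(\epsilon)$. By a Neumann series, $I+VG_\epsilon$, and hence $\cP_\epsilon-z$, is invertible in $\overline\Omega$ outside the discs in the statement, if $C$ is large.

On a small fixed circle around $z_j$ we have $(I+VG_\epsilon)^{-1}=(I+VG_0)^{-1}+\cO(\epsilon)$. We integrate \eqref{eq:BS} over this circle. The holomorphic term $\cR_\epsilon$ drops out, so the spectral projection of $\cP_\epsilon$, $\epsilon\ge0$, is
\[ \frac1{2\pi i}\oint\cR_\epsilon\chi\,(I+VG_\epsilon)^{-1}V\chi\cR_\epsilon\,d\zeta .\]
By Lemma \ref{l:diff} it differs from its value at $\epsilon=0$ by $\cO(\epsilon)$ in norm. Projections at distance less than $1$ have equal ranks. Lemmas \ref{l:cut} and \ref{l:mult} transfer the conclusions to $P_\epsilon$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{t:4}]
Suppose that $(P+W_\epsilon)u_\epsilon=z_\epsilon u_\epsilon$, $\|u_\epsilon\|=1$, and $z_\epsilon\to z\notin\mathcal C_\alpha$ along a sequence. Since $\mathcal C_\alpha$ is a convex cone,
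\[ z_\epsilon-\int V|u_\epsilon|^2=\|\nabla u_\epsilon\|^2+\int W_\epsilon|u_\epsilon|^2\in\mathcal C_\alpha .\]
Hence $\|\chi u_\epsilon\|\ge c>0$. Interior elliptic estimates bound $u_\epsilon$ in $H^2_{\rm loc}$. A subsequence then converges in $L^2_{\rm loc}$ to a nonzero $u\in L^2$ with $Pu=zu$.
\end{proof}

\section{The cut and the threshold}

In this section $W_\epsilon$ is given by \eqref{eq:W} and $\rho=\epsilon^{-3/4}$. By Lemma \ref{l:mult} we may work with $\cP_\epsilon$ in place of $P_\epsilon$.

\subsection{The cut}
We use a moment argument of the kind applied to non-Hermitian perturbations of matrices in \cite{GS}. From \cite[Chapters 1--4]{ST} we need Lidskii's theorem, Weyl's inequality, and the bound $\|f(x)h(D)\|_k\le C\|f\|_{L^k}\|h\|_{L^k}$ for $k\ge2$.

\begin{proof}[Proof of Theorem \ref{t:2}]
Fix $z_0\in\Lambda_\beta$ which is not a resonance, and put
\begin{gather*}
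H:=-\Delta+\epsilon x^2,\qquad A:=(1+H)^{-1/2},\\
S:=(e^{-i\beta}H-z_0)^{-1},\qquad T:=(\cP_\epsilon-z_0)^{-1}.
\end{gather*}
By \eqref{eq:BS} and Lemmas \ref{l:unif} and \ref{l:diff}, $T=\cO(1):L^2\to\cV$. Since $1+|U|\ge c\,\epsilon r^2$, the operator $A^{-1}T$ is uniformly bounded. So are $A^{-1}S$ and $SA^{-1}$. The eigenvalues of $H$ are $\sqrt\epsilon\,(2q_1+\dots+2q_n+n)$, $q\in\mathbb N_0^n$. Hence
\[ \|A\|_k^k+\|S\|_k^k+\|T\|_k^k\le C_k\epsilon^{-n/2},\qquad k>2n .\]

Let $k\ge k_0:=2n+2$ be an integer. We write
\[ T-S=(\psi_2T-S\psi_2)+(\psi_1+\psi_3)T-S(\psi_1+\psi_3).\]
On the support of $\psi_2$ we have $\cP_\epsilon=e^{-i\beta}H+\cO(\epsilon)$. So, by \eqref{eq:comm},
\[ \psi_2T-S\psi_2=S\big(-e^{-i\beta}[\Delta,\psi_2]+\cO(\epsilon)\big)T=S\,\cO(\epsilon^{1/4})_{L^2\to L^2}.\]
Next, $\|\psi_1A\|_k^k\le\|\psi_1(1-\Delta)^{-1/2}\|_k^k\le C\epsilon^{-n/4}$. Finally, $\|\psi_3A\|\le(\epsilon\rho^2)^{-1/2}=\epsilon^{1/4}$, so that $\|\psi_3A\|_k^k\le\epsilon^{1/4}\|A\|_{k-1}^{k-1}$. Altogether $\|T-S\|_k^k=o(\epsilon^{-n/2})$. H\"older's inequality and a Riemann sum give
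\begin{equation}\label{eq:mom}
\lim\epsilon^{n/2}\tr T^k=\lim\epsilon^{n/2}\tr S^k=\frac1{2^n(n-1)!}\int_0^\infty\frac{t^{n-1}\,dt}{(e^{-i\beta}t-z_0)^{k}} .
\end{equation}

Let $\tau_j=(z_j(\epsilon)-z_0)^{-1}$, and consider the complex measures $\epsilon^{n/2}\sum_j\tau_j^{k_0}\delta_{\tau_j}$. They are supported in a fixed disc, and their total variations are bounded by Weyl's inequality. By Theorem \ref{t:1}, each weak limit is supported on the arc
\[ \{(z-z_0)^{-1}:z\in\gamma_\beta\}\cup\{0\}.\]
By Lidskii's theorem, its integrals against $1,\tau,\tau^2,\dots$ are given by \eqref{eq:mom}. Polynomials are dense in the continuous functions on an arc, by Mergelyan's theorem. So the limit is unique, and it is the image of $\tau^{k_0}t^{n-1}dt/(2^n(n-1)!)$ under $t\mapsto\tau=(e^{-i\beta}t-z_0)^{-1}$. Testing against $\tau^{-k_0}\phi(z_0+1/\tau)$ completes the proof.
\end{proof}

\subsection{The threshold}
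We reduce the problem to the ball $B$ by a Dirichlet-to-Neumann map, a device also used in \cite{X3}. Throughout,
\[ \omega:=e^{-i\beta}\sqrt\epsilon\in\Lambda,\qquad z=\omega\mu,\qquad|\mu|\le\tfrac74 ,\]
and all estimates are uniform in $\mu$. Let $\cV_0$ consist of the elements of $\cV$ which vanish in $B$, and put
\[ \|u\|_*^2:=\|\nabla u\|^2+\sqrt\epsilon\,\|u\|^2+\||U|^{1/2}u\|^2 .\]

\begin{lem}\label{l:ext}
There is a smooth function $\eta$ with $c\le|\eta|\le C$, constant for large $r$, such that
\[ \Re\langle\eta(\cQ_\epsilon-z)u,u\rangle\ge c\|u\|_*^2,\qquad u\in\cV_0 .\]
\end{lem}

\begin{proof}
On $\cV_0$, Hardy's inequality and the ground state bound for the harmonic oscillator give
\[ |n-2|\,\|u/r\|\le2\|\nabla u\|,\qquad2\sqrt\epsilon\,\|u\|^2\le X:=\|\nabla u\|^2+\epsilon\|ru\|^2 .\]
For $n=1$ both use $u(0)=0$. If $u$ is supported in $r\le2\rho$, then \eqref{eq:energy} and \eqref{eq:a} yield
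\[ \Re\langle Lu,u\rangle\ge(1-3\kappa)X-\big(\tfrac74(1+\kappa)\sqrt\epsilon+C\epsilon\big)\|u\|^2\ge\tfrac1{20}X\ge c\|u\|_*^2 .\]
If $u$ is supported in $r\ge\rho$, we have \eqref{eq:outer}.

Choose real functions of $r/\rho$ with $\phi_1^2+\phi_2^2=1$, where $\phi_1$ is supported in $r\le2\rho$ and $\phi_2$ in $r\ge\rho$. Put $\eta=e^{2i\theta}b\,(\phi_1^2+e^{i\alpha/2}\phi_2^2)$. Then
\[ \langle\eta(\cQ_\epsilon-z)u,u\rangle=\langle L\phi_1u,\phi_1u\rangle+e^{i\alpha/2}\langle L\phi_2u,\phi_2u\rangle+\cO\big(\rho^{-1}\|u\|\|\nabla u\|+\rho^{-2}\|u\|^2\big).\]
The last term is $\cO(\epsilon^{1/2})\|u\|_*^2$, and the lemma follows.
\end{proof}

By the Lax--Milgram lemma, the Dirichlet problem for $\cQ_\epsilon-z$ outside $B$ is uniquely solvable, holomorphically in $z$. On the $Y$ component it depends only on
\[ \nu=\nu(Y):=|\ell+n/2-1|\in\tfrac12\mathbb N_0 .\]
Let $u_\nu(r)Y$ be the solution with $u_\nu(r_0)=1$, and define $\delta_\nu$ by
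\[ -u_\nu'(r_0)=\lambda_\nu+\delta_\nu,\qquad\lambda_\nu:=(\nu+n/2-1)/r_0\ge0 .\]
The number $\lambda_\nu$ corresponds to the harmonic function $r^{1-n/2-\nu}Y$. We introduce four scales, each of smaller order than the one before:
\[ d_0:=-1/\log\omega,\qquad d_{1/2}:=\sqrt\omega,\qquad d_1:=-\omega\log\omega,\qquad d_{3/2}:=\omega .\]

\begin{lem}\label{l:dtn}
Uniformly for $\nu\ge\frac32$, we have $\delta_\nu=-r_0\,\omega\mu/(2\nu-2)+\cO(\epsilon^{3/4})$. For $\nu\le1$, we have $\delta_\nu=d_\nu(h_\nu(\mu)+o(1))$, where
\[ h_0=\frac2{r_0},\qquad h_{1/2}=\frac{2\,\Gamma(\frac34-\frac\mu4)}{\Gamma(\frac14-\frac\mu4)},\qquad h_1=-\frac{r_0\mu}2 .\]
\end{lem}

The quotient $h_{1/2}$ is familiar from point interactions in a harmonic trap \cite{BERW}.

\begin{proof}
All integrals and norms in this proof are over $r>r_0$. Let $\tilde u=\tilde u_0(r)Y$ be smooth, vanish for large $r$, and satisfy $\tilde u_0(r_0)=1$. Put $f=(\cQ_\epsilon-z)\tilde u$ and $v=u_\nu Y-\tilde u\in\cV_0$. Green's formula gives
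\[ r_0^{n-1}\big(\tilde u_0'(r_0)-u_\nu'(r_0)\big)=\int f\,(\tilde u+v)\,\Phi\,dx .\]
Lemma \ref{l:ext} gives $\|v\|_*^2\le C\int|fv|$. Also $\|v\|\le\epsilon^{-1/4}\|v\|_*$, and $\nu\|v/r\|\le\|\nabla v\|$ by Hardy's inequality on the $Y$ component. Therefore
\begin{equation}\label{eq:var}
r_0^{n-1}\big(\tilde u_0'(r_0)-u_\nu'(r_0)\big)=\int f\tilde u\,\Phi\,dx+\cO\big(\min(\epsilon^{-1/2}\|f\|^2,\ \nu^{-2}\|rf\|^2)\big).
\end{equation}

For $\nu\ge\frac32$ take $\tilde u_0=(g/r_0)^{1-n/2-\nu}\psi_1$. Then $\tilde u_0'(r_0)=-\lambda_\nu$, and $f=-z\tilde u+f_1$, where $f_1$ contains the potential and the commutator with $\psi_1$. Both $\tilde u$ and $f_1$ are supported in $r\le2\epsilon^{-1/4}$, and uniformly in $\nu$,
\[ |\tilde u|\le Cr^{-(n+1)/2}|Y|,\qquad|f_1|\le C\epsilon r^2\,r^{-(n+1)/2}|Y| .\]
Hence $\|rf\|^2+\int|f_1\tilde u|=\cO(\epsilon^{3/4})$. Moreover, integrating along the contour given by $\theta_0$,
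\[ \int\tilde u^2\,\Phi\,dx=r_0^{n-2+2\nu}\int_{r_0}^\infty g^{1-2\nu}g'\,dr+\cO(\epsilon^{1/4})=\frac{r_0^n}{2\nu-2}+\cO(\epsilon^{1/4}).\]
The first claim now follows from \eqref{eq:var}.

The case $\nu\le1$ occurs only for $n\le4$. The decaying radial solution for the operator $-\Delta+y^2-\mu$ is
\[ \Psi(y)=y^{1-n/2+\nu}e^{-y^2/2}\,\mathsf U(a,1+\nu,y^2),\qquad a=\tfrac12(1+\nu)-\tfrac14\mu,\]
where $\mathsf U$ is Tricomi's function. Note that $\Re a\ge\frac1{16}$. The convergent expansions in \cite[13.2.9, 13.2.42]{DLMF}, which can be differentiated termwise, give
\begin{equation}\label{eq:Psi}
\Gamma(a)\,y^{\nu+n/2-1}\Psi(y)=
\begin{cases}
-\log y^2+C(a)+\cO(y^2\log y),&\nu=0,\\
\sqrt\pi\,\big(1-h_{1/2}(\mu)\,y+\cO(y^2)\big),&\nu=\frac12,\\
1-\frac14\mu\,y^2\log y^2+\cO(y^2),&\nu=1,
\end{cases}
\end{equation}
as $y\to0$ in $\Lambda$ with bounded argument. For real $y\ge1$ we have $|\Psi|+|\Psi'|\le Ce^{-y^2/4}$.

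Take $\tilde u_0=\psi(r/\rho)\,\Psi(\sqrt\omega\,g)/\Psi(\sqrt\omega\,r_0)$. For $r_1\le r\le2\rho$ we have $\sqrt\omega\,g=\epsilon^{1/4}r$. Since $1-n/2-\nu\le0$, the bounds above give $|\tilde u_0|\le Ce^{-\sqrt\epsilon\,r^2/4}$. On the support of $\tilde u$, $w_\epsilon(g)-\omega^2g^2=\cO(\epsilon^4r^4)$, and the commutator with the cutoff contributes $\cO(\epsilon^\infty)$. Thus
\[ \|\tilde u\|\le C\epsilon^{-n/8},\qquad\|f\|\le C\epsilon^{3-n/8},\]
and \eqref{eq:var} gives $u_\nu'(r_0)=\tilde u_0'(r_0)+\cO(\epsilon^2)$. Taking logarithmic derivatives in \eqref{eq:Psi} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
We use the following standard fact \cite[\S\S C.1, C.4]{res}. If a diagonal block of a holomorphic Fredholm family is invertible, then the family and its Schur complement have the same points of non-invertibility, with the same Gohberg--Sigal multiplicities. For $\cP_\epsilon-z$ these are the algebraic multiplicities of the eigenvalues. For a matrix they are the orders of the zeros of the determinant.

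The form $((\cP_\epsilon-z)u,v)_\theta$ on $\cV$ is invertible on $\cV_0$, by Lemma \ref{l:ext}. Its Schur complement is the symmetric bilinear form $q+\tilde q_z$ on $H^1(B)$, where
\begin{align*}
q(u,v)&=\int_B(\nabla u\cdot\nabla v+Vuv)\,dx+r_0^{n-1}\sum_Y\lambda_{\nu(Y)}u_Yv_Y,\\
\tilde q_z(u,v)&=\int_B(W_\epsilon-z)uv\,dx+r_0^{n-1}\sum_Y\delta_{\nu(Y)}u_Yv_Y,
\end{align*}
and $u_Y$ is the $Y$ coefficient of $u(r_0\,\cdot)$. The form $q$ is real, symmetric, independent of $\epsilon$, and coercive modulo a compact term. So its kernel $\cK$ is finite dimensional, and $q$ is invertible on $\cK^\perp$. Extending $u\in\cK$ by
\[ \sum_Yu_Y\,(r/r_0)^{1-n/2-\nu(Y)}\,Y,\qquad r>r_0,\]
gives a solution of $Pu=0$.

For $\nu\in\{0,\frac12,1,\frac32\}$, let $\cK_\nu$ consist of the $u\in\cK$ with $u_Y=0$ whenever $\nu(Y)<\nu$, and put $k_\nu=\dim\cK_\nu$. Expansion of harmonic functions outside $B$ identifies $\cK_{1/2}$ with the solutions of $Pu=0$ which are $\cO(r^{(1-n)/2})$, and $\cK_1$ with those which are $\cO(r^{-n/2})$. In particular $k_{1/2}=m(0)$. Also $k_{1/2}-k_1\le1$. Indeed, $\nu=\frac12$ occurs only for $n=3$, $\ell=0$, and for $n=1$, where there is at most one bounded solution up to scalars.

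Choose a real basis $(e_i)$ of $\cK$ adapted to $\cK_{3/2}\subset\cK_1\subset\cK_{1/2}\subset\cK_0$. Let the level $\nu_i$ be the largest $\nu$ with $e_i\in\cK_\nu$, and put $D_i=d_{\nu_i}$. Lemma \ref{l:dtn} gives
\[ \|\tilde q_z\|=o(1),\qquad\|\tilde q_z(e_i,\cdot)\|=\cO(|D_i|).\]
So $q+\tilde q_z$ is uniformly invertible on $\cK^\perp$, and a second Schur complement is a matrix
\[ E_{ij}(\mu)=\tilde q_z(e_i,e_j)+\cO(|D_iD_j|).\]

We find the limit of $E_{ij}/(D_i^{1/2}D_j^{1/2})$. By symmetry $E_{ij}=\cO(\min(|D_i|,|D_j|))$, so entries between different levels tend to $0$. By Lemma \ref{l:dtn}, the diagonal blocks tend to
\begin{align*}
&h_\nu(\mu)\,r_0^{n-1}\sum_{\nu(Y)=\nu}(e_i)_Y(e_j)_Y &&\text{at level }\nu\le1,\\
&-\mu\Big(\int_Be_ie_j\,dx+\sum_{\nu(Y)\ge3/2}\frac{r_0^n\,(e_i)_Y(e_j)_Y}{2\nu(Y)-2}\Big) &&\text{at level }\tfrac32 .
\end{align*}
Apart from the scalar factors $h_\nu(\mu)$ and $-\mu$, these are Gram matrices of linearly independent real vectors, and hence are invertible. Therefore, uniformly for $|\mu|\le\frac74$,
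\[ \det E(\mu)\prod_iD_i^{-1}\longrightarrow C\,\mu^{k_1}\,h_{1/2}(\mu)^{k_{1/2}-k_1},\qquad C\ne0 .\]
The only zero of $h_{1/2}$ in this disc is a simple one at $\mu=1$. By Hurwitz's theorem, $\det E$ has exactly $k_{1/2}=m(0)$ zeros in $|\mu|\le\frac32$. Of these, $k_1$ tend to $0$ and $k_{1/2}-k_1$ tend to $1$. Since $z=\omega\mu$, this is the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J. Aguilar and J.-M. Combes, \emph{A class of analytic perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys. {\bf 22} (1971), 269--279.

\bibitem{BC} E. Balslev and J.-M. Combes, \emph{Spectral properties of many-body Schr\"odinger operators with dilatation-analytic interactions}, Comm. Math. Phys. {\bf 22} (1971), 280--294.

\bibitem{BT} C. M. Bender and A. Turbiner, \emph{Analytic continuation of eigenvalue problems}, Phys. Lett. A {\bf 173} (1993), 442--446.

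\bibitem{BW} C. M. Bender and T. T. Wu, \emph{Anharmonic oscillator}, Phys. Rev. {\bf 184} (1969), 1231--1260.

\bibitem{BERW} T. Busch, B.-G. Englert, K. Rz\k{a}\.zewski and M. Wilkens, \emph{Two cold atoms in a harmonic trap}, Found. Phys. {\bf 28} (1998), 549--559.

\bibitem{dam} S. Dyatlov and M. Zworski, \emph{Stochastic stability of Pollicott--Ruelle resonances}, Nonlinearity {\bf 28} (2015), 3511--3533.

\bibitem{res} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Grad. Stud. Math. {\bf 200}, AMS, 2019.

\bibitem{GS} L. Golinskii and S. Serra-Capizzano, \emph{The asymptotic properties of the spectrum of nonsymmetrically perturbed Jacobi matrix sequences}, J. Approx. Theory {\bf 144} (2007), 84--102.

\bibitem{JK} A. Jensen and T. Kato, \emph{Spectral properties of Schr\"odinger operators and time-decay of the wave functions}, Duke Math. J. {\bf 46} (1979), 583--611.

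\bibitem{Ka} K. Kameoka, \emph{Many-body Stark resonances by the complex absorbing potential method}, arXiv:2401.10562.

\bibitem{KN} K. Kameoka and S. Nakamura, \emph{Resonances and viscosity limit for the Wigner--von Neumann-type Hamiltonian}, Pure Appl. Anal. {\bf 2} (2020), 861--873.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 13.

\bibitem{RM} U. V. Riss and H.-D. Meyer, \emph{Calculation of resonance energies and widths using the complex absorbing potential method}, J. Phys. B {\bf 26} (1993), 4503--4536.

\bibitem{SM} T. Seideman and W. H. Miller, \emph{Calculation of the cumulative reaction probability via a discrete variable representation with absorbing boundary conditions}, J. Chem. Phys. {\bf 96} (1992), 4412--4422.

\bibitem{Si} B. Simon, \emph{Coupling constant analyticity for the anharmonic oscillator}, Ann. Physics {\bf 58} (1970), 76--136.

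\bibitem{ST} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., AMS, 2005.

\bibitem{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. {\bf 4} (1991), 729--769.

\bibitem{X1} H. Xiong, \emph{Resonances as viscosity limits for exterior dilation analytic potentials}, arXiv:2002.12490.

\bibitem{X2} H. Xiong, \emph{Resonances as viscosity limits for exponentially decaying potentials}, arXiv:2005.01257.

\bibitem{X3} H. Xiong, \emph{Resonances as viscosity limits for black box perturbations}, arXiv:2102.10232.

\bibitem{Z} M. Zworski, \emph{Scattering resonances as viscosity limits}, in Algebraic and Analytic Microlocal Analysis, Springer, 2018; arXiv:1505.00721.

\end{thebibliography}
\end{document}
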